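\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{Nonhomogeneous Dispersive Water Waves with the Painlev\'e property:\\ a complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent For every member $\K_n$, $n\ge2$, of the Dispersive Water Wave (DWW) hierarchy we find all polynomial deformations of lower weight, with arbitrary analytic coefficients, whose stationary flows have the Painlev\'e property. For $n\ge3$ they are the combinations of symmetries and local master symmetries, and one family obtained from these by eliminating a constant. For the DWW equation itself there are five families. Four of them give $P_{II}$--$P_V$, and the fifth gives $P_{VI}$ with all four parameters.
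\end{abstract}

The Painlev\'e equations $P_I$--$P_{VI}$ were found by asking which terms can be added to a given dominant part of an ordinary differential equation without creating movable branch points \cite{Ince}. The same question becomes hard in higher orders \cite{Chazy}, and higher analogues are usually constructed from soliton hierarchies instead. Gordoa, Joshi and Pickering obtained $P_{II}$ and $P_{IV}$ hierarchies, with linear problems, from the Dispersive Water Wave (DWW) hierarchy \cite{GJP}. B\l aszak showed that the DWW equation, deformed by each of its three local master symmetries, has stationary flow $P_{II}$, $P_{IV}$ or a special case of $P_{III}$ \cite{B1}. The construction was continued for KdV in \cite{B2}, and non-autonomous soliton hierarchies were developed in \cite{BMS}. These works produce examples. They do not decide which deformations lead to equations of Painlev\'e type.

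In this letter we decide this for the whole DWW hierarchy. From the third member on, master symmetries are essentially the only possibility. The DWW equation itself admits more, and its stationary flows include the general equations
\begin{align*}
P_{III}:\quad y_{\tau\tau}&=\frac{y_\tau^2}{y}-\frac{y_\tau}{\tau}+\frac{\alpha y^2+\beta}{\tau}+\gamma y^3+\frac{\delta}{y},\\
P_{V}:\quad y_{\tau\tau}&=\Big(\frac1{2y}+\frac1{y-1}\Big)y_\tau^2-\frac{y_\tau}{\tau}+\frac{(y-1)^2}{\tau^2}\Big(\alpha y+\frac\beta y\Big)+\frac{\gamma y}{\tau}+\frac{\delta y(y+1)}{y-1}
\end{align*}
with $\delta\ne0$, and
\begin{align*}
P_{VI}:\quad y_{\tau\tau}={}&\frac12\Big(\frac1y+\frac1{y-1}+\frac1{y-\tau}\Big)y_\tau^2-\Big(\frac1\tau+\frac1{\tau-1}+\frac1{y-\tau}\Big)y_\tau\\
&+\frac{y(y-1)(y-\tau)}{\tau^2(\tau-1)^2}\Big(\alpha+\frac{\beta\tau}{y^2}+\frac{\gamma(\tau-1)}{(y-1)^2}+\frac{\delta\tau(\tau-1)}{(y-\tau)^2}\Big).
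\end{align*}
Other links of $P_{VI}$ with the same circle of integrable systems are known, through the Toda equation \cite{Ok} and periodic dressing chains \cite{Ad}. Here it is singled out by the classification.

We use the Antonowicz--Fordy representation \cite{AF,B1}, with a prime for $\partial=d/dx$. The hierarchy is $(u,v)^T_{t_n}=\K_n=N^{n-1}\K_1$, where
\[
\K_1=\begin{pmatrix}u'\\ v'\end{pmatrix},\quad
N=\begin{pmatrix}0&\frac14\partial^2+u+\frac12u'\partial^{-1}\\ 1&v+\frac12v'\partial^{-1}\end{pmatrix},\quad
\K_2=\begin{pmatrix}\frac14v'''+uv'+\frac12vu'\\ u'+\frac32vv'\end{pmatrix},
\]
and its local master symmetries are
\[
\sigma_{-1}=\begin{pmatrix}-v\\2\end{pmatrix},\qquad
\sigma_0=x\K_1+\begin{pmatrix}2u\\ v\end{pmatrix},\qquad
\sigma_1=x\K_2+\begin{pmatrix}\frac34v''+uv\\ v^2+2u\end{pmatrix}.
\]
For a pair $E=(E^u,E^v)^T$ put
\[
w=u+\tfrac14v^2-\tfrac12v',\qquad \bar w=w+v',\qquad E^w=E^u+\tfrac12vE^v-\tfrac12(E^v)'.
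\]
The substitution $v=q'/q$, $w=qr$ relates the hierarchy to the AKNS hierarchy:
\begin{equation}\label{akns}
\begin{gathered}
\K_j^v=\Gamma_j',\qquad \Gamma_j=Q_j/q,\qquad \K_j^w=rQ_j+qR_j,\\
Q_j=2^{1-j}q^{(j)}+\dots,\qquad R_j=(-2)^{1-j}r^{(j)}+\dots
\end{gathered}
\end{equation}
Here $Q_j,R_j$ are differential polynomials in $q,r$, and the omitted terms are at least cubic and involve both functions. The pairs $(\sigma_m^v,\sigma_m^w)$, $m=-1,0,1$, are
\begin{equation}\label{sig}
(2,\,0),\quad \big((xv)',\ 2w+xw'\big),\quad
\Big(\Big(\frac{(xq')'}{2q}+xw\Big)'+w,\ \ \tfrac12r(xq')'-\tfrac12q(xr''+3r')\Big).
\end{equation}
The \emph{reflection} $v\to-v$ exchanges $w$ and $\bar w$, and multiplies the flows $\K_j$ and $\sigma_m$ by $(-1)^{j-1}$ and $(-1)^m$.

Give $\partial$ and $v$ the weight 1, $u$ the weight 2, and coefficients the weight 0. Then $\K_n^u$ and $\K_n^v$ have weights $n+2$ and $n+1$. A \emph{deformation} of $\K_n$ is $E=\K_n+F$, where $F^u,F^v$ are any differential polynomials in $u,v$ of weights at most $n+1$ and $n$, with coefficients holomorphic in $x$. Its stationary flow $E=0$ can be solved for $v^{(n)},w^{(n)}$. We say that it has the \emph{Painlev\'e property} if, on some disc, every local solution extends meromorphically to that disc. Two stationary flows are \emph{equivalent} if they are related locally by a change
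\[
\tilde x=\chi(x),\qquad v=\chi'\tilde v+h_1(x),\qquad u=\chi'^2\tilde u+h_2(x)\tilde v+h_3(x),
\]
by multiplying the equations by functions of $x$, and by adding $\mu(x)E^v$ to $E^u$.

\begin{theorem}
Let $n\ge3$. The stationary flow of a deformation of $\K_n$ has the Painlev\'e property if and only if it is equivalent to one of
\begin{align}
&\K_n+\sum_{j=1}^{n-1}a_j\K_j+b_1\sigma_1+b_0\sigma_0+b_{-1}\sigma_{-1}=0,\label{A}\\
&\K_n+\sum_{j=1}^{n-1}a_j\K_j+b_0\sigma_0-\frac{\Phi}{2x}\,\sigma_{-1}=0,\qquad
\Phi=\Gamma_n+\sum_{j=1}^{n-1}a_j\Gamma_j+b_0xv+c,\label{B}
\end{align}
with constant $a_j,b_m,c$. All solutions of these systems are meromorphic in $\mathbb C$.

For $n=2$ the stationary flow has the Painlev\'e property if and only if it is equivalent to
\begin{equation}\label{C}
\begin{gathered}
\theta^{-1}(\theta T)'-\tfrac12g_\zeta w=0,\qquad T=\tfrac12(v'+v^2)+w+pv+e,\\
g\big(g^{-1}(vw-\tfrac12w'+\bar pw)\big)'+\kappa gw=0.
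\end{gathered}
\end{equation}
Here $\zeta'=g(\zeta)$, $p$ and $e$ are arbitrary affine functions of $\zeta$, $\bar p=p+\frac12g_\zeta$, $\kappa=\bar p_\zeta$, and $(\zeta,g,\theta)$ is one of the following five columns. The last row gives the Painlev\'e equations to which \eqref{C} reduces, apart from degenerate values of the constants.
\[
\begin{array}{c|ccccc}
\zeta&x&x&e^x&-1/x&\coth x\\
g&1&1&\zeta&\zeta^2&1-\zeta^2\\
\theta&1&1/x&1&x&\tanh x\\ \hline
&P_{II},P_{IV}&P_{II},P_{IV}&P_{III},P_V&P_{III},P_V&P_{VI}
\end{array}
\]
\end{theorem}

Family \eqref{A} is the one written down in \cite{GJP}, so for $n\ge3$ the new statement is that nothing but \eqref{A} and \eqref{B} can occur. The three equations of \cite{B1} belong to the first and fourth columns. The last column, with $p=(\kappa+1)\coth x$ and $e=a/2$, is the stationary flow of
\begin{equation}\label{hyp}
\begin{aligned}
v_t&=\big(\tfrac12v'+\tfrac12v^2+w\big)'+\frac{v'+v^2+2w+a}{\sinh2x}+\big(w+(\kappa+1)v'\big)\coth x,\\
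w_t&=\big(vw-\tfrac12w'\big)'+\big(2vw+(\kappa-1)w'\big)\coth x+2\kappa w,
\end{aligned}
\end{equation}
where the first term on each right-hand side is the DWW flow.

The proof turns the Painlev\'e test into a condition on the poles of $E$. We then solve this condition near constant functions, and use the Toda lattice to show that the result determines $E$.

Put $\xi=x-x_0$, and let $M$ be the set of series
\[
v=\xi^{-1}+\sum_{j\ge0}v_j\xi^j,\qquad w=\sum_{j\ge1}w_j\xi^j .
\]
Equivalently, $q$ has a simple zero at $x_0$ and $r$ is regular there. Let $\theta(x)\neq0$. We call a pair $(H,G)$ of differential polynomials \emph{$\theta$-admissible} if, for every $x_0$ and every element of $M$, there is a number $X$ with
\begin{equation}\label{adm}
\theta H=\theta(x_0)X\xi^{-2}+O(1),\qquad G=-w_1X+O(\xi).
\end{equation}
By \eqref{akns} and \eqref{sig}, the pairs $(\K_j^v,\K_j^w)$ and $(\sigma_m^v,\sigma_m^w)$ are 1-admissible.

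\begin{lemma}\label{L1}
If $H$ satisfies the first condition in \eqref{adm}, then $\theta H|_{w=0}=(Lq/q)'$ for a linear differential operator $L$. If $(H,G)$ is $\theta$-admissible, there is also a linear differential operator $\hat L$ with
\[
G=\theta^{-1}rLq+q\hat Lr+(\text{terms at least quadratic in }w).
\]
\end{lemma}

\begin{proof}
The quotients $q^{(i)}/q$, $i\ge1$, freely generate the differential polynomials in $v$. The degree in these generators is the generic order of the pole at a simple zero of $q$. So $\theta H|_{w=0}=N_2/q^2+N_1/q+c(x)$, where $N_2$ is a quadratic and $N_1$ a linear form in $q',q'',\dots$ The residue vanishes if and only if $q'N_2'-q''N_2+q'^2N_1=0$. Hence $N_2=-q'L_1q$ and $N_1=(L_1q)'$ for some linear $L_1$, and we take $L=L_1+\int c\,dx$.

Next, $G|_{w=0}$ has no pole, so it is a function of $x$, and it vanishes by \eqref{adm}. The part of $G$ linear in $w$ has the form $\sum_j r^{(j)}qP_j$, with $P_j$ differential polynomials in $v$. Each $P_j$ has at most a simple pole, so this part is bilinear in $q,r$. At $q=0$ it equals $-w_1X|_{w=0}=\theta^{-1}rLq$. This gives the formula.
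\end{proof}

First, assume that $E=0$ has the Painlev\'e property, and let us construct its Laurent solutions. Put $H=E^v$ and substitute
\[
v=\xi^{-1}+\sum_{j\ge0}v_j\xi^j,\qquad w=\sum_{j\ge-1}w_j\xi^j,\qquad H=\sum H_k\xi^k,\qquad E^w=\sum G_k\xi^k .
\]
Give $v_{j-1}$ and $w_{j-2}$ the \emph{level} $j$. Then $H_{j-n-1}$ and $G_{j-n-2}$ are polynomials of level at most $j$, holomorphic in $x_0$, and their parts of level $j$ come from $\K_n$ alone. By \eqref{akns} the equations of level $j\ge1$ are
\begin{equation}\label{rec}
G_{j-n-2}=\alpha_jw_{j-2}+\dots=0,\qquad H_{j-n-1}=\beta_jv_{j-1}+\gamma_jw_{j-2}+\dots=0,
\end{equation}
where the dots involve only coefficients of lower level and, up to nonzero constant factors,
\[
\alpha_j=\prod_{i=3}^{n+2}(j-i),\qquad \beta_j=(j+1)(j-n)\prod_{i=1}^{n-2}(j-i).
\]
If $j\ge3$ and $\beta_j=0$, then $\gamma_j=0$, because $\K_n$ is admissible.

Every solution of the equations of level below $j$ extends to level $j$. This follows from Painlev\'e's $\alpha$-method \cite{Ince}. Put $\xi=\varepsilon z$ and multiply $v$ by $\varepsilon$ and $w$ by $\varepsilon^2$. The system becomes holomorphic in $\varepsilon$, and at $\varepsilon=0$ it has the solution $(1/z,0)$. Take the solution whose Cauchy data at $z=1$ are those of the truncated series. For small $\varepsilon$ it is holomorphic in $\varepsilon$ along $|z|=1$, and it is single-valued there by assumption. Its Taylor coefficients in $\varepsilon$ of order below $j$ are the terms of the series. The coefficient of $\varepsilon^j$ is a single-valued solution of an inhomogeneous Euler system, and its Laurent coefficients of $z^{j-1}$ and $z^{j-2}$ solve \eqref{rec}.

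Therefore $w_1,\dots,w_n$ and the $v_{j-1}$ with $\beta_j=0$ are free, and they determine all other coefficients. Since $\K_n^w$ vanishes at $w=0$, we have $w_{-1}=A(x_0)$. If $A=0$, then $w_0=B(x_0)v_0+C(x_0)$. The reflected system gives functions $\bar A,\bar B,\bar C$ in the same way. The change $\tilde x=\chi(x)$, $v=\chi'\tilde v$, $u=\chi'^2\tilde u$ gives $A=\chi'\tilde A-\chi''/(2\chi')$, and likewise for $\bar A$. The change $u=\tilde u+h(x)v$ shifts $A$ and $\bar A$ by opposite amounts. So we may assume $A=\bar A=0$.

We claim that $B=0$. For $n=2$ the coefficient $v_0$ is a function of $x_0$, and $B$ can be absorbed in $C$. Let $n\ge3$ and $q=(x-a)(x-b)$. Then $v=q'/q$, $w=0$ solves $\K_n=0$, and its expansion at $a$ has $v_{j-1}=(-1)^{j-1}c^j$ with $c=1/(a-b)$. Give these values to the free $v_{j-1}$ of our Laurent solution at $x_0$, and put $w_1=\dots=w_n=0$. Every $v_{j-1}$ becomes a polynomial in $c$ with leading term $(-1)^{j-1}c^j$, and $w=Bc+C+O(\xi^{n+1})$. Let $\Psi$ be the part of $E^w|_{w=0}$ of weight $n+1$, with coefficients frozen at $x_0$. The coefficients of $c^{n+1+k}$ in the equations $G_k=0$, $k\le0$, give
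\[
\Psi(q'/q)=(-1)^n2^{1-n}B(x_0)\,c\,q\,(1/q)^{(n)}+O(x-a).
\]
The same holds with $a$ and $b$ interchanged. The rational function $\Psi(q'/q)$ vanishes at infinity, so it is the sum of its polar parts:
\[
\Psi(q'/q)=2^{1-n}n!\,B(x_0)\,\frac{q}{(a-b)^2}\Big(\frac1{(x-a)^{n+1}}+\frac1{(x-b)^{n+1}}\Big).
\]
For fixed $x\ne a$ the left-hand side stays bounded as $b\to a$. Hence $B=0$, and similarly $\bar B=0$.

The change $v=\tilde v+h$, $u=\tilde u-\frac12h\tilde v-\frac14h^2+h_3$ shifts $w$ and $\bar w$ by $h_3\mp\frac12h'$, so we may also assume $C=\bar C=0$. All our Laurent solutions now lie in $M$, and the same is true for the reflected system.

Second, let us show that $E$ is admissible. Restrict $H_k$ and $G_k$ to $M$. The polynomials $H_{-2}$ and $H_0$, of levels $n-1$ and $n+1$, can replace $v_{n-2}$ and $v_n$ as coordinates. All other coordinates of level at most $n+1$ are free on the Laurent solutions. Hence a polynomial of level at most $n+1$ that vanishes on these solutions is a combination of $H_{-2}$ and $H_0$, with coefficients of complementary level.

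Because $\K_n$ is admissible, the top parts cancel in $H_k$ for $k\le-3$ and $k=-1$, in $G_k$ for $k\le-1$, and in $G_0+w_1H_{-2}$. Their levels are thus at most $n+k$, $n+1+k$ and $n+1$, respectively. We obtain
\[
H_k=G_k=0\quad(k\le-3),\qquad H_{-1}=-\frac{\theta'}{\theta}(x_0)H_{-2},\qquad G_{-2}=\mu(x_0)H_{-2}
\]
for some functions $\theta\neq0$ and $\mu$. Replace $E^u$ by $E^u-\mu E^v$ and write $G$ for the new $E^w$. Then $G_{-2}=0$ and
\begin{equation}\label{pi}
G_{-1}=\pi_1H_{-2},\qquad G_0+w_1H_{-2}=\pi_0H_0+\pi_2H_{-2}.
\end{equation}
Here $\pi_i$ has level at most $i$, so it does not involve $w$.

Now put $w=0$. By Lemma \ref{L1}, $\theta H=(Lq/q)'$ with $L=2^{1-n}\theta\partial^n+\dots$ In the expansion $Lq/q=z_{-1}\xi^{-1}+z_0+z_1\xi+\dots$ the numbers $z_{-1},z_0,z_1$ can be chosen independently, since the highest derivative in $z_i$ is $q^{(n+1+i)}(x_0)$. The polynomial $G|_{w=0}$ has at most a simple pole, and its residue vanishes when $z_{-1}=0$. Hence $G|_{w=0}=c_1(x)Lq/q+c_2(x)$. If $z_{-1}=z_1=0$, then $H_{-2}=H_0=0$, and \eqref{pi} gives $c_1z_0+c_2=0$. Thus $G|_{w=0}=0$. Then \eqref{pi} at $w=0$ gives $\pi_1=0$. It also gives $\pi_0=\pi_2=0$, because $H_0$ contains $v_n$ and $\pi_2H_{-2}$ does not. So $(H,G)$ is $\theta$-admissible.

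The same argument for the reflected system gives functions $\bar\theta$ and $m$ such that
\begin{equation}\label{bar}
\bar G=G+H'-mH
\end{equation}
and $(-H,\bar G)$ is $\bar\theta$-admissible in the variables $-v=\bar q'/\bar q$, $\bar w=\bar q\bar r$. Let $\bar L$ be its operator, and define the symbols
\[
\ell(x,k)=e^{-kx}Le^{kx},\qquad \bar\ell(x,k)=-e^{kx}\bar Le^{-kx}.
\]
Their leading terms are $2^{1-n}\theta k^n$ and $2^{1-n}\bar\theta k^n$. At $v=k$, $w=0$ we have $G=\bar G=0$, so $H'=mH$ there. This means that
\begin{equation}\label{sym}
\ell'/\theta=\bar\ell'/\bar\theta=\eta(x)f(k),\qquad \eta'=m\eta,\quad\eta\ne0,
\end{equation}
for a polynomial $f$. The coefficients of $k^n$ give $\theta'/\theta=\bar\theta'/\bar\theta$, so we take $\bar\theta=\theta$. In general, we call $(H,G,\bar G)$ an \emph{admissible triple with data} $(\theta,m)$ if \eqref{bar} holds and both pairs are $\theta$-admissible.

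Third, let us find the possible symbols. Choose $\varphi$ with $\varphi'=\eta\theta$. By \eqref{sym},
\[
\ell=a(k)+\varphi(x)f(k)
\]
with a polynomial $a$, and $\ell-\bar\ell$ is independent of $x$. Take $w=0$ and $q=e^{kx}+\varepsilon e^{lx}$, and put $d=l-k$. To leading order $\bar w=\varepsilon d^2e^{dx}$, $\bar q=e^{-kx}$ and $\bar r=\varepsilon d^2e^{lx}$. Lemma \ref{L1} for the reflected pair gives
\begin{equation}\label{lin}
\bar G=\varepsilon d^2e^{dx}\big(\hat\ell(x,l)-\bar\ell(x,k)/\theta\big)+O(\varepsilon^2),
\end{equation}
where $\hat\ell$ is the symbol of the second operator of that pair. On the other hand, $\bar G=\eta(H/\eta)'$ at $w=0$. The coefficient of $\varepsilon e^{dx}$ in this expression is
\[
\eta(\partial+d)\Big[\frac1{\varphi'}(\partial+d)\big(\ell(x,l)-\ell(x,k)\big)\Big].
\]
Comparing the two, we get
\[
\frac{\Pi(x,l)-\Pi(x,k)}{l-k}+\ell(x,l)-\ell(x,k)=\theta\hat\ell(x,l)-\bar\ell(x,k),\qquad
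\Pi=2\varphi'f-\frac{\varphi''}{\varphi'}\,\ell .
\]
The divided difference of a polynomial is a sum of a function of $k$ and a function of $l$ only if the degree is at most two. Denoting by $\nu$ the coefficient of $k^2$ in $\Pi$, we conclude that
\begin{equation}\label{key}
\deg_k\Pi\le2,\qquad \ell-\bar\ell=\nu k+\text{const},\qquad \nu\ \text{is constant}.
\end{equation}

Fourth, let us show that $\theta$, $m$ and $H|_{w=0}$ determine the triple. The argument with rings below is modelled on the invariance of upper bounds of cluster algebras under mutation \cite{BFZ}.

\begin{lemma}\label{L2}
An admissible triple with $H|_{w=0}=0$ is zero.
\end{lemma}

\begin{proof}
Otherwise take its part of highest weight, counting the weight of $H$ increased by one, and freeze the coefficients at a generic point. The top-level parts of \eqref{adm} show that this is a nonzero admissible triple with data $(1,0)$. So we may assume that the coefficients are constant and the data are $(1,0)$. Let $D$ be the derivation commuting with $\partial$ for which $Dv=H$ and $Dw=G$. Then $D\bar w=\bar G$. Define the Toda lattice
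\[
V_0=v,\quad W_0=w,\qquad W_{i+1}=W_i+V_i',\qquad V_i=V_{i-1}+W_i'/W_i .
\]
Let $\A_i$ be the ring of differential polynomials in $V_i,W_i$, or equivalently in $V_i,W_{i+1}$. Each of these pairs freely generates the same differential field, and $\A_{i-1}[1/W_i]=\A_i[1/W_i]$.

The elements of $M$ with $w_1\ne0$ are exactly the series for which $V_{-1}$ is regular and $w$ has a simple zero. So an element of $\A_{-1}[1/w]$ lies in $\A_{-1}$ if and only if it has no pole on them. Condition \eqref{adm} says precisely that $Dw=G$ and $DV_{-1}=H-(G/w)'$ have no pole. Together with the reflection, this shows that a derivation of $\A_0$ gives an admissible triple if and only if it also preserves $\A_{-1}$ and $\A_1$.

We show that $D$ then preserves $\A_2$. Put
\[
P=-W_0^2W_1=w'^2-ww''-w^2V_{-1}'-w^3\in\A_{-1},\qquad\text{so that}\quad W_2=w+2V_{-1}'+(\ln P)'' .
\]
Modulo $w$ we have $P\equiv w'^2$, $P'\equiv w'w''$ and $P''\equiv w''^2-2w'^2V_{-1}'$. Hence $P^2W_2=wZ$ with $Z\in\A_{-1}$. The coefficient of $w^{(4)}$ in $Z$ is $-P$, so $w$ divides neither $P$ nor $Z$. Since $V_2=V_{-1}+Z'/Z-P'/P$, the ring $\A_2$ lies in $\mathcal B=\A_{-1}[1/(PZ)]$. The involution $V_i\to-V_{1-i}$, $W_i\to W_{2-i}$ exchanges $\A_{-1}$ and $\A_2$. It sends $P$ and $Z$ to $P^*=Z^2/P^3$ and $Z^*=Z^3/P^4$, which are units of $\mathcal B$. By symmetry $\mathcal B=\A_2[1/(P^*Z^*)]$, and $W_2$ does not divide $P^*Z^*$ in $\A_2$. Now $D$ preserves $\mathcal B$ and $\A_1[1/W_2]=\A_2[1/W_2]$, so it preserves their intersection, which is $\A_2$. By induction $D$ gives an admissible triple in the variables $V_i,W_i$ for every $i\ge0$.

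Suppose that $DV_i\in\A_i$ vanishes at $W_i=0$, as it does for $i=0$. Then so does $DW_{i+1}=DW_i+(DV_i)'$. Formula \eqref{lin} in the variables $V_i,W_i$ gives $\hat\ell(l)=\bar\ell(k)$ for all $k\ne l$, and \eqref{sym} gives $\bar\ell'=0$. By Lemma \ref{L1}, in the variables $V_i,W_{i+1}$ the polynomial $DW_{i+1}$ is at least quadratic in $W_{i+1}$, and $DV_i$ vanishes at $W_{i+1}=0$. Fix $V_i$ and multiply $W_{i+1}$ by a constant tending to zero. Then $V_{i+1}$ is unchanged, and
\[
DV_{i+1}=DV_i+(DW_{i+1}/W_{i+1})'\to0 .
\]
So $DV_{i+1}\in\A_{i+1}$ vanishes at $W_{i+1}=0$, and the induction continues.

By the chain rule, $H$ and $G$ therefore vanish on every solution of $W_{i+1}=0$ with $W_1\cdots W_i\neq0$. In the variables $v,W_1$ we have
\[
W_{i+1}=\frac{W_1^{(2i)}}{W_1\cdots W_i}+(\text{terms of lower order in }W_1).
\]
So for such a solution the function $v$, and the derivatives of $W_1$ of order below $2i$ at a point, can be chosen generically. Taking $i$ large gives $H=G=0$, a contradiction.
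\end{proof}

Fifth, let $n\ge3$. The coefficient of $k^n$ in $\Pi$ vanishes by \eqref{key}. This reads $2\theta'=\theta\varphi''/\varphi'$, so $\varphi'$ is proportional to $\theta^2$. As $\theta$ is an affine function of $\varphi$, it follows that $1/\theta$ is an affine function of $x$. After rescaling $\theta$ and $\eta$, and shifting $\varphi$ and $x$, there are two cases.

In the first case $\theta=1$, $\varphi=x$ and $m=0$. Then $\Pi=2f$, so $\deg f\le2$. By \eqref{akns} and \eqref{sig}, some system \eqref{A} has the same $H|_{w=0}$ as $E$. It is admissible with data $(1,0)$, so Lemma \ref{L2}, applied to the difference, shows that it equals $E$.

In the second case $\theta=\varphi=1/x$ and $m=-1/x$. Then $\Pi=2a(k)/x$, and \eqref{key} gives $\deg a\le1$. Hence $H|_{w=0}=x(\Phi/x)'|_{w=0}$ for some $\Phi$ as in \eqref{B}. Let $E_0=\K_n+\sum a_j\K_j+b_0\sigma_0$, so that $E_0^v=\Phi'$. The triple
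\[
H_*=x(\Phi/x)',\qquad G_*=E_0^w,\qquad \bar G_*=E_0^w+\Phi''=G_*+H_*'+H_*/x
\]
is admissible with data $(1/x,-1/x)$, because $\Phi$ has at most simple poles on $M$ and on its reflection. By Lemma \ref{L2} it is the triple of $E$. The $v$- and $w$-components of \eqref{B} are $H_*$ and $G_*+H_*/(2x)$, so $E=0$ is equivalent to \eqref{B}.

For the converse we follow the scheme of Domrin, Shumkin and Suleimanov \cite{DSS}. Let $E$ be the left-hand side of \eqref{A}. The relations $[\sigma_m,\K_2]=2\K_{m+2}$ \cite{B1} show that $E+2t\sum b_m\K_{m+2}$ is a symmetry of the DWW equation. As $n\ge3$, its stationary equation can be solved for $v^{(n)},w^{(n)}$ when $t$ is small. By \cite[Theorem 1]{DSS}, every local solution of \eqref{A} is then the value at $t=0$ of a local holomorphic solution of the DWW equation. The functions $q=\exp\int(v\,dx+\Gamma_2\,dt)$ and $r=w/q$ solve
\[
q_t=\tfrac12q''+q^2r,\qquad r_t=-\tfrac12r''-qr^2 .
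\]
By Domrin's theorem \cite{Dom}, every local holomorphic solution of this system extends, for fixed $t$, to a meromorphic function of $x\in\mathbb C$. So $u$ and $v$ are meromorphic in $\mathbb C$. The second equation of \eqref{B} says that $\Phi=-2b_{-1}x$ for a constant $b_{-1}$. Hence every solution of \eqref{B} solves some system \eqref{A}. This proves the theorem for $n\ge3$.

Finally, let $n=2$. Write $\ell=\theta(\frac12k^2+pk+e)$ and $\bar\ell=\theta(\frac12k^2+\bar pk+\bar e)$. The degree bound in \eqref{key} is now automatic, and what remains is
\[
\theta'-\frac{\theta\varphi''}{2\varphi'}=\nu,\qquad \theta(p-\bar p)=\nu,\qquad \theta(e-\bar e)=\text{const}.
\]
Define $\zeta$ by $\zeta'=\varphi'/\theta^2$. Since $\theta,\ell,\bar\ell$ are affine in $\varphi$, the functions $1/\theta,p,e,\bar p,\bar e$ are affine in $\zeta$. Moreover $\zeta''/\zeta'=-2\nu/\theta$. Hence $\zeta'=g(\zeta)$ for a nonzero polynomial $g$ of degree at most two, and
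\[
g_\zeta=-2\nu/\theta,\qquad \bar p=p+\tfrac12g_\zeta,\qquad m=\theta'/\theta+g_\zeta .
\]
If $g$ is constant, $1/\theta$ is any nonzero affine function of $\zeta$. Otherwise it is proportional to $g_\zeta$. Affine changes of $\zeta$ and $x$ now give the five columns of the theorem.

Let $\bar T=\frac12(v'+v^2)+w+\bar pv+\bar e$. Counting weights, $H=\theta^{-1}(\theta T)'+c(x)w$. At $\bar w=0$, that is at $w=-v'$, this must equal $\theta^{-1}(\theta\bar T)'$. Hence $c=\nu/\theta=-\frac12g_\zeta$, which gives the first equation of \eqref{C}. The polynomial $G-\K_2^w$ is a combination of $w'$, $vw$ and $w$, so $G$ is determined by its value at $w=-v'$. There, by \eqref{bar} and because $1/\theta$ is affine in $\zeta$,
\[
G=-(\partial-m)\theta^{-1}(\theta\bar T)'=-g(\bar T'/g)',\qquad
\bar T'=-(vw-\tfrac12w'+\bar pw)+g(\kappa v+\bar e_\zeta).
\]
This gives the second equation of \eqref{C}.

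It remains to integrate \eqref{C}. Let $s'=w$ and $g=g_2\zeta^2+g_1\zeta+g_0$. Since $\theta g_\zeta$ is constant, we obtain
\begin{equation}\label{int}
T=\tfrac12g_\zeta s,\qquad vw-\tfrac12w'+\bar pw=g(c_1-\kappa s),
\end{equation}
where a constant multiple of $1/\theta$ has been added to $e$. As $\kappa=p_\zeta+g_2$, the expression $p^2-\kappa^2\zeta^2-2e+(p_\zeta+\kappa)g$ is an affine function $k_0+k_1\zeta$. Put
\begin{gather*}
S=s_\zeta,\qquad \rho=s-\zeta S,\qquad U=v+p+\kappa\zeta,\\
\Lambda=k_0S-k_1\rho-g_0S^2+g_1\rho S-g_2\rho^2,\qquad \Xi=SU^2+2U(\kappa\rho-c_1)-\Lambda .
\end{gather*}
Then \eqref{int} takes the form
\begin{equation}\label{nambu}
S'=\Xi_U,\qquad \rho'=-\zeta\,\Xi_U,\qquad U'=-\Xi_S+\zeta\,\Xi_\rho .
\end{equation}
So $\Xi=c_2$ is constant. Squaring the first equation gives
\begin{equation}\label{sd}
(g\,s_{\zeta\zeta})^2=4\big[(\kappa\rho-c_1)^2+S(\Lambda+c_2)\big].
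\end{equation}
This is the master Painlev\'e equation SD-I of Cosgrove and Scoufis \cite{CS}. They solved it by Painlev\'e transcendents and their elliptic or linearisable degenerations. Its solutions with $s_{\zeta\zeta}\not\equiv0$ continue meromorphically along every path avoiding the zeros of $g$, and the other solutions are affine in $\zeta$. Thus $s$ and $w$ are meromorphic. If $w\not\equiv0$, the second equation in \eqref{int} shows that $v$ is meromorphic. If $w\equiv0$, the first one is a Riccati equation for $v$. So \eqref{C} has the Painlev\'e property.

The last row of the table follows from the canonical forms of \cite{CS}. For $g=1$, equation \eqref{sd} is of type $P_{IV}$ if $\kappa\ne0$, and of type $P_{II}$ if $\kappa=0\neq k_1$. For $g=\zeta$ it is of type $P_V$ or $P_{III}$. The case $g=\zeta^2$ reduces to this one by $(\zeta,s)\to(1/\zeta,s/\zeta)$. When $g$ has two simple zeros it is of type $P_{VI}$. The theorem is proved.

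Let us make the last reduction explicit. An affine change of $\zeta$ and a scaling of $x$ give $g=\zeta(\zeta-1)$. Put
\[
A=\rho+U^2-k_0,\qquad B=\rho+S+2\kappa U+k_0+k_1-U^2 .
\]
Then $\Xi-c_2=AB+\Pi_1\Pi_2$, where $\Pi_1=(U-\mu_1)(U-\mu_2)$ and $\Pi_2=(U-\mu_3)(U-\mu_4)$ are defined by
\[
\Pi_1\Pi_2=(U^2-k_0)(U^2-2\kappa U-k_0-k_1)-2c_1U-c_2 .
\]
Equations \eqref{nambu} give
\[
U'=(\zeta-1)A+\zeta B,\qquad A'=-\zeta(\Pi_1\Pi_2)_U+\big((4\zeta-2)U-2\kappa\zeta\big)A .
\]
For solutions with $A\Pi_1\not\equiv0$ put $y=A/\Pi_1$ and $\tau=\zeta/(\zeta-1)$. Using $B=-\Pi_2/y$ and $\sum\mu_i=2\kappa$, we find
\begin{align*}
\tau(\tau-1)y_\tau&=2U(y-1)(y-\tau)-(\mu_1+\mu_2)y(y-\tau)+(\mu_3+\mu_4)\tau(y-1),\\
\tau(\tau-1)U_\tau&=-y\Pi_1+\tau\Pi_2/y .
\end{align*}
In the variables $y$ and $(U-\mu_3)/y$ this is Okamoto's Hamiltonian system \cite{Ok} for $P_{VI}$, with
\[
\alpha=\tfrac12(\mu_1-\mu_2)^2,\quad \beta=-\tfrac12(\mu_3-\mu_4)^2,\quad \gamma=\tfrac12(\mu_1+\mu_2)^2,\quad \delta=\tfrac12-\tfrac12(1-\mu_3-\mu_4)^2 .
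\]
In \eqref{hyp} the constants $\kappa,a$ and the constants of integration make $\kappa,k_0,k_1,c_1,c_2$ arbitrary, so all four $\mu_i$ are arbitrary. Hence the stationary flow of \eqref{hyp} gives the general $P_{VI}$, with $\tau=e^{2x}$.

The general $P_V$ and $P_{III}$ need only master symmetries. Consider $\sigma_1+a\K_1-\omega^2\sigma_{-1}=0$, which for $a=\omega=0$ is the third flow of \cite{B1} with $x+1$ renamed $x$. With $\mathcal U=u+v\lambda-\lambda^2$ and $\mathcal P=x(2\lambda+v)+2a$, it is equivalent to
\[
\mathcal Q'=(\lambda^2-\omega^2)\mathcal P\,\mathcal U_\lambda,\qquad
\mathcal Q=\tfrac14\mathcal P\mathcal P''-\tfrac18\mathcal P'^2+\tfrac12\mathcal U\mathcal P^2 .
\]
If $\omega\ne0$, the values $c_\pm=\mathcal Q(\pm\omega)$ are constants. Subtracting the two expressions for $\mathcal Q/\mathcal P^2$ removes $u$, and $y=\mathcal P(\omega)/\mathcal P(-\omega)$ solves $P_V$ with
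\[
\tau=x,\qquad (\alpha,\beta,\gamma,\delta)=\Big(-\frac{c_-}{4\omega^2},\ \frac{c_+}{4\omega^2},\ 8\omega a,\ -8\omega^2\Big).
\]
If $\omega=0$, the values $c_0=\mathcal Q(0)$ and $c_1=\mathcal Q_\lambda(0)$ are constants. Differentiating $\mathcal Q/\mathcal P^2$ at $\lambda=0$ removes $u$, and $y=2\tau/(xv+2a)$, $x=\tau^2$, solves $P_{III}$ with parameters $(4c_1,\,16a,\,-8c_0,\,-16)$. Scaling gives any $\delta\ne0$. Lastly, at $v=0$ the flow $\K_4+\sigma_{-1}=0$ of family \eqref{A} reduces to $u''+3u^2+8x=\text{const}$, which is $P_I$. So all six Painlev\'e equations arise from stationary flows of the nonhomogeneous DWW hierarchy.

We end with a question that we cannot answer. The theorem shows that \eqref{hyp} has no local analogue for $n\ge3$. Does a classification of the same kind hold when $F$ may contain integrals of conserved densities, and does it consist of the non-local master symmetries together with higher analogues of \eqref{hyp}?

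\end{document}
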